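# Homotopy classification of graph C\*-algebras by chip-firing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bentmann and Meyer classified graph C\*-algebras up to ideal-preserving stable homotopy equivalence. We give a simpler proof that uses only unitaries built from the Cuntz–Krieger relations and permutations. Two chip-firing lemmas show that these unitaries compute $K_1$ of every corner. They replace the nonstable K-theory in the original proof. The resulting homotopies need no correction on circle subquotients.

## 1. The theorems, and what is new

As in [BM], graphs are countable and row-finite. The algebra of any countable graph is Morita equivalent to that of a row-finite one [DT]. Ideals are closed and two-sided.

For a C\*-algebra $D$, let $\mathcal V(D)$ be the monoid of equivalence classes of projections in $M_\infty(D)$. Let $\mathbb I_p(D)$ be the set of ideals generated by one such projection. An *isomorphism of invariants* from $A$ to $B$ consists of an order isomorphism $\psi:\mathbb I_p(A)\to\mathbb I_p(B)$ and isomorphisms
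$$\varphi_0^+:K_0^+(I)\to K_0^+(\psi I),\qquad \varphi_1:K_1(I)\to K_1(\psi I)\qquad(I\in\mathbb I_p(A))$$
compatible with inclusions. For graph algebras it determines a monoid isomorphism $\varphi_0:\mathcal V(A)\to\mathcal V(B)$ (Section 6) and an *obstruction class* $\Delta(\varphi_0,\varphi_1)$ (Section 4).

A *proper correspondence* $X:A\to B$ is a Hilbert $B$-module with a nondegenerate action of $A$ by compact operators. An endomorphism $\sigma$ of $D$ gives the proper correspondence $D_\sigma=\overline{\sigma(D)D}$. A *circle subquotient* of a graph algebra is a quotient $J/I$ of gauge-invariant ideals that is Morita equivalent to $C(\mathbb T)$.

**Theorem 1.** *Let $A=C^*(G)$ and $B=C^*(G')$. Suppose we are given an isomorphism of invariants with $\Delta(\varphi_0,\varphi_1)=0$. Then it and its inverse are induced by proper correspondences $X:A\to B$ and $Y:B\to A$ with the following properties.*

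1. *There is a point-norm continuous path $(\sigma_t)_{t\in[0,1]}$ of nondegenerate endomorphisms of $A$ with $\sigma_0=\mathrm{id}$ and $X\otimes_BY\cong A_{\sigma_1}$.*
2. *For every $t$ and every ideal $I$ of $A$, the ideal generated by $\sigma_t(I)$ is $I$.*
3. *Each $\sigma_t$ induces the identity correspondence, up to isomorphism, on every circle subquotient.*
4. *The analogues of (1)–(3) hold for $Y\otimes_AX$.*
5. *$X$ induces an isomorphism of ideal lattices. This matches the circle subquotients of $A$ and $B$, and $X$ induces Morita equivalences between them.*

**Theorem 2.** *Let $A=C^*(G)$ be purely infinite. Let $B$ be separable, nuclear and strongly purely infinite. Assume that all ideals of $B$ are in the bootstrap class and that $\operatorname{Prim}B$ has a basis of quasi-compact open sets. Then $A$ and $B$ are stably isomorphic if and only if there are an order isomorphism $\mathbb I_p(A)\to\mathbb I_p(B)$ and isomorphisms of the $K_0$- and $K_1$-diagrams over it whose obstruction class vanishes.*

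**Previous work.** These results are due to Bentmann and Meyer. Theorem 1 contains [BM, Theorems 8.7 and 9.6], and Theorem 2 is [BM, Theorem 7.1]. I know of no other proof in this generality. For finite graphs with purely infinite simple algebras, homotopy equivalences of algebraic origin were constructed in [CM, C].

The proof of Theorem 1 in [BM] has two substantial parts.

- It shows that all unital corners of graph algebras are $K_1$-bijective. This uses approximation by finite graphs, composition series, the trichotomy for gauge-simple algebras, and the Brown–Pedersen theory of extremal richness, good index theory and weak $K_0$-surjectivity [BP].
- It locates the circle subquotients by analysing the primitive ideal space. It then corrects both correspondences and both homotopies on each circle by lifting unitaries.

**What is new.** We remove both parts. We never need to deform an arbitrary unitary, only certain *words* in the generators. For words, Proposition 5 gives $K_1$-bijectivity by counting chips. Its homotopies only rotate equal summands into each other, so they are automatically constant on circles.

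We also obtain a stronger conclusion: the generators act on $X$ and $Y$ by finite matrices whose entries are finite sums of monomials $S_\mu S_\nu^*$.

No result of [BM] is assumed. We keep its description of correspondences and its obstruction class, and reprove what we need about them. The twisting formula (4.1) goes back to Rørdam [R1]. The passage through Kirchberg's theorem in Section 7 follows [BM], and I claim no simplification of that step.

The combinatorial ideas come from the abelian property of chip-firing [BLS], confluence in graph monoids [AMP], and Esparza's description of firing sequences in communication-free Petri nets [E]. Proposition 5 is analogous to results on the index map for minimal graph groupoids [M, NO].

## 2. Notation and standard facts

Let $G=(V,E,r,s)$ and $A=C^*(G)$. The generators satisfy $S_e^*S_e=p_{s(e)}$, and $p_v=\sum_{r(e)=v}S_eS_e^*$ when $v$ is *regular*, that is, when $r^{-1}(v)\neq\emptyset$. We call $s(e)$ a *child* of $r(e)$, and $r(e)$ a *parent* of $s(e)$. Define
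$$M:\mathbb Z[V]\to\mathbb Z[V],\qquad Mv=\sum_{r(e)=v}s(e).$$
We write $x=x^+-x^-$ for the decomposition of a vector into positive and negative parts.

A set $H\subseteq V$ is *hereditary* if it contains the children of its elements. It is *saturated* if it contains every regular vertex whose children all lie in $H$. Write $H_{\rm reg}$ for its regular vertices and $I_H$ for the ideal generated by $\{p_v:v\in H\}$. For $a\in\mathbb N[V]$, let $\langle a\rangle$ be the smallest hereditary saturated set containing $\operatorname{supp}a$.

A *proper module* over a C\*-algebra $D$ is a Hilbert module $P\cong pD^n$, with $p\in M_n(D)$ a projection. Its inner products generate an ideal $I(P)$. A unitary on $P$ has a class in $K_1(I)$ for every ideal $I\supseteq I(P)$.

Put $P_v=p_vA$. A *standard module* is a finite ordered sum $P=P_{v_1}\oplus\dots\oplus P_{v_n}$. Its *type* is $a=v_1+\dots+v_n$, and $I(P)=I_{\langle a\rangle}$. For regular $v$, the Cuntz–Krieger relations say that the column
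$$u_v=(S_e^*)_{r(e)=v}:P_v\longrightarrow\bigoplus_{r(e)=v}P_{s(e)}$$
is unitary.

We use the following standard facts. In them, $H$ is hereditary and saturated.

**(F1)** The gauge-invariant ideals are exactly the $I_H$. The algebra $C^*(G|_H)$ is a full corner in $I_H$, and $A/I_H=C^*(G\setminus H)$ [BPRS, Theorem 4.1].

**(F2)** The commutative monoid $\mathcal V(A)$ has generators $v=[p_v]$ and relations $v=Mv$ for regular $v$. Two projections in $M_\infty(A)$ that generate the same ideal $I$ and agree in $K_0(I)$ are equivalent [AMP, Theorems 3.5 and 7.1, Corollary 7.2].

**(F3)** We have $K_0(I_H)=\mathbb Z[H]/(M-1)\mathbb Z[H_{\rm reg}]$, with $v$ corresponding to $[p_v]$. If $x\in\mathbb Z[H_{\rm reg}]$ and $Mx=x$, then the domain and codomain of
$$\bigoplus_v u_v^{\oplus x_v^+}\oplus\bigoplus_v(u_v^*)^{\oplus x_v^-}$$
have the same type. Following this map by a permutation of summands gives a unitary $u_x$ on its domain. The map $x\mapsto[u_x]$ is an isomorphism from $\{x\in\mathbb Z[H_{\rm reg}]:Mx=x\}$ onto $K_1(I_H)$. This is [CET, Proposition 3.8] applied to $G|_H$. We call the inverse map $\kappa$. Its sign convention does not affect the vanishing of $\Delta$.

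**(F4)** A graph without cycles has an AF algebra. If $c=e_1\cdots e_k$ is a simple cycle without entrance, based at $v$, then $p_vAp_v\cong C(\mathbb T)$ is generated by the unitary $S_c=S_{e_1}\cdots S_{e_k}$. If every cycle has an entrance, then every representation that is nonzero on all $p_v$ is faithful. This last fact is the Cuntz–Krieger uniqueness theorem. See [BPRS, Ra].

## 3. Words compute $K_1$

A *word* is a finite composable sequence of unitaries between standard modules, each of which is a permutation of summands, a *firing* $u_v\oplus1$, or an *inverse firing* $u_v^*\oplus1$. We use the same symbol for a word and its product. A word is *closed* if its domain and codomain coincide.

Products, adjoints and direct sums of words are words. By (F2), every proper $A$-module is isomorphic to a standard one, and isomorphic standard modules are joined by a word.

Think of a type $a$ as a configuration of chips on $V$. Firing $v$ removes one chip from $v$ and adds $Mv$. The *count* of a word is the vector $x$ for which $x_v$ is the number of firings at $v$ minus the number of inverse firings there. A word with count $x$ changes $a$ to $a+(M-1)x$. No step changes $\langle a\rangle$.

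Call a norm-continuous path of unitaries $W_t:P\to P'$ between proper modules *rigid* if $W_t\otimes1_{\mathcal H}$ is independent of $t$ for every representation $\mathcal H$ with
$$\dim(P\otimes_A\mathcal H)\le1.$$
Write $W\simeq W'$ if a rigid path joins $W$ to $W'$. This is an equivalence relation compatible with products, adjoints and direct sums. It is also preserved by tensoring with a proper correspondence $X:A\to B$, because $X\otimes_B\mathcal H$ is a representation of $A$.

**Lemma 3.** *A closed word $W$ with count zero satisfies $W\simeq1$.*

*Proof.* The flip on $P_v\oplus P_v$ is joined to $1$ by a path of scalar matrices in $U(2)$. This path is rigid, since $(P_v\oplus P_v)\otimes_A\mathcal H$ never has dimension one. Hence any two permutations with the same domain and codomain are equivalent.

Working modulo $\simeq$, we may therefore identify all standard modules of the same type. Firing $v$ from a given configuration is then a well-defined arrow $f_v$. If distinct regular vertices $v,w$ both hold chips, then
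$$f_vf_w=f_wf_v,\tag{3.1}$$
because both sides are $u_v\oplus u_w\oplus1$.

Suppose an inverse firing $f_v^*$ is immediately followed by a firing $f_w$. If $v=w$, they cancel. Otherwise both vertices hold chips in the intermediate configuration, and (3.1) gives $f_wf_v^*=f_v^*f_w$. Repeating these steps gives $W=R_2^*R_1$, where $R_1$ and $R_2$ consist only of firings. They start at the same configuration and have the same count.

Let $v$ be the first vertex fired by $R_1$. Then $R_2$ also fires $v$, and $v$ holds a chip until that happens. By (3.1), the first firing of $v$ in $R_2$ can be moved to the beginning. Remove this firing from both sequences. Induction on their length gives $R_1=R_2$. ∎

**Lemma 4.** *Let $P$ be standard of type $a$. Every $x\in\mathbb Z[\langle a\rangle_{\rm reg}]$ with $Mx=x$ is the count of a closed word on $P$.*

*Proof.* Call $y$ *legal* if it is the count of a sequence of firings, without inverse firings, starting at $a$. It suffices to find $y$ such that $y$ and $y+x$ are both legal. The two sequences then end at the same configuration, so we can go out along one and return along the other.

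*Step 1. If $y$ is legal, $z\ge0$, $\operatorname{supp}z\subseteq\operatorname{supp}y$ and $a+(M-1)(y+z)\ge0$, then $y+z$ is legal.*

We use induction on $\sum_v z_v$, so suppose $z\ne0$. Play a sequence with count $y$. If some $v\in\operatorname{supp}z$ holds a chip at the end, fire it and replace $(y,z)$ by $(y+v,z-v)$.

Otherwise the hypothesis gives $(Mz)_v\ge z_v>0$ for all $v\in\operatorname{supp}z$. So every vertex of this finite set has a parent in it, and the set contains a simple cycle $v_1,\dots,v_k$, each vertex being a parent of the next. Our sequence fires $v_1$ at some moment. Just before that moment, insert the firings $v_1,\dots,v_k$.

Each inserted firing supplies a chip for the next, and the last returns a chip to $v_1$. No vertex loses chips overall, so the rest of the sequence can still be played. Replace $(y,z)$ by $(y+\sum v_i,\ z-\sum v_i)$. This proves Step 1.

*Step 2. Construction of $y$.*

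Put $\Sigma=\operatorname{supp}x$, and let $H_0$ be the smallest hereditary set containing $\operatorname{supp}a$. The vertices $v$ such that $M^nv\in\mathbb N[H_0]$ for all large $n$ form a hereditary saturated set containing $H_0$. This set therefore contains $\Sigma$. Since $x=M^nx$ for all $n$, we get $\Sigma\subseteq H_0$.

Hence there is a finite set $F\supseteq\Sigma$ of regular vertices, each of which is reached from $\operatorname{supp}a$ by a chain of parent-to-child steps within $F$.

Now play in rounds. In each round, fire once every vertex of $F$ that holds a chip at the start of the round. Let $y_n$ be the count after $n$ rounds. If a vertex fires in one round, all its children in $F$ fire in the next. Thus $\operatorname{supp}y_m=F$ for some $m$.

Since $x=Mx$, each vertex of $\Sigma$ has a parent in $\Sigma$. It therefore ends arbitrarily long parent-to-child chains in $\Sigma$, and so it fires infinitely often. For large $n$ we thus have $z=y_n+x-y_m\ge0$. This vector is supported in $F$, and
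$$a+(M-1)(y_m+z)=a+(M-1)y_n\ge0.$$
By Step 1, $y_n+x$ is legal. Take $y=y_n$. ∎

**Proposition 5.** *Let $P$ be a standard module.*

(a) *Every element of $K_1(I(P))$ is the class of a closed word on $P$.*

(b) *A closed word $W$ on $P$ with $[W]=0$ in $K_1(I(P))$ satisfies $W\simeq1$.*

*Proof.* Let $P$ have type $a$, and let $W$ be a closed word on $P$ with count $x$. Then $x\in\mathbb Z[\langle a\rangle_{\rm reg}]$ and $Mx=x$. The closed word $W\oplus u_x^*$ has count zero, so Lemma 3 gives $[W]=[u_x]$ in $K_1(I(P))$. That is, $\kappa[W]=x$. Now (a) follows from Lemma 4 and (b) from Lemma 3. ∎

## 4. The homotopy equivalence

### Correspondences and the obstruction class

Let $B$ be any C\*-algebra. A proper correspondence $X:A\to B$ is the same as a family of proper $B$-modules $X_v$, $v\in V$, together with unitaries
$$U_v:X_v\longrightarrow\bigoplus_{r(e)=v}X_{s(e)}\qquad(v\text{ regular}).$$
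Given $X$, take $X_v=P_v\otimes_AX$ and $U_v=u_v\otimes1$. Conversely, the coordinate projections of $\bigoplus_vX_v$ and the components of the $U_v^*$ form a Cuntz–Krieger family. The identity correspondence $A$ has the family $(P_v,u_v)$.

Tensoring with $X$ induces a map $\mathcal V(A)\to\mathcal V(B)$, a map $\psi:I(P)\mapsto I(P\otimes X)$, and maps $X_*:K_1(I)\to K_1(\psi I)$.

Let $X'$ have the family $(X_v,U_vW_v)$, where $W_v$ is a unitary on $X_v$. Then
$$X'_*\xi=X_*\xi+\sum_v\kappa(\xi)_v[W_v]\qquad(I\in\mathbb I_p(A),\ \xi\in K_1(I)).\tag{4.1}$$
Indeed, put $x=\kappa(\xi)$. The class $X_*\xi$ is represented by $u_x$ with each $u_v$ replaced by $U_v$. Passing to $X'$ multiplies this unitary on the right by $x_v^+$ copies of $W_v$ and on the left by $x_v^-$ copies of $W_v^*$, each acting on one summand.

Every homomorphism $\varphi_0:\mathcal V(A)\to\mathcal V(B)$ is induced by some $X$. Choose $X_v$ of class $\varphi_0[p_v]$. The unitaries $U_v$ exist because $v=Mv$ in $\mathcal V(A)$, and $X$ induces $\varphi_0$ because the vertices generate $\mathcal V(A)$.

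Suppose we are also given compatible maps $\varphi_1:K_1(I)\to K_1(\psi I)$. The obstruction class $\Delta(\varphi_0,\varphi_1)$ of [BM] is the class of $\varphi_1-X_*$ modulo the diagram morphisms that factor through $\kappa$. A morphism out of the diagram $H\mapsto\mathbb Z[H_{\rm reg}]$ is given by freely choosing the image of each regular $v$ at $H=\langle v\rangle$. So $\Delta=0$ means that there are $\alpha_v\in K_1(I(X_v))$ with
$$\varphi_1\xi-X_*\xi=\sum_v\kappa(\xi)_v\alpha_v\qquad\text{for all }I\text{ and }\xi.\tag{4.2}$$
Any two lifts of $\varphi_0$ can be described with the same modules $X_v$. By (4.1), $\Delta$ is therefore independent of the lift.

### Existence

Now let $B=C^*(G')$. Call $X$ *elementary* if it has a family in which all $X_v$ are standard and all $U_v$ are words. Tensoring a word with such an $X$ substitutes $U_v$ for $u_v$ and so gives a word. Hence composites of elementary correspondences are elementary.

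**Lemma 6.** *If $\Delta(\varphi_0,\varphi_1)=0$, then an elementary correspondence induces $(\varphi_0,\varphi_1)$.*

*Proof.* In the lift of $\varphi_0$ above, choose the $X_v$ to be standard and the $U_v$ to be words. Take $\alpha_v$ as in (4.2). By Proposition 5(a), there are closed words $W_v$ on $X_v$ with $[W_v]=\alpha_v$. By (4.1), the family $(X_v,U_vW_v)$ induces $(\varphi_0,\varphi_1)$. ∎

### The inverse

Write $X\simeq X'$ if, up to isomorphism, the two correspondences have families $(X_v,U_v)$ and $(X_v,U'_v)$ with $U_v\simeq U_v'$ for all regular $v$. This is an equivalence relation. By (F2) and (4.1), equivalent correspondences induce the same maps on $\mathcal V$ and on the $K_1$-diagram.

On elementary correspondences, $\simeq$ is compatible with composition. Suppose $X\simeq X'$. Then $X\otimes Z\simeq X'\otimes Z$, because tensoring preserves rigid paths. Also $Z\otimes X\simeq Z\otimes X'$, because substituting equivalent unitaries into a word gives equivalent unitaries.

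**Lemma 7.** *Let $X:A\to B$ be elementary and induce isomorphisms on $\mathcal V$ and on the $K_1$-diagram. Then there is an elementary $Y:B\to A$ with $Y\otimes X\simeq B$.*

*Proof.* For each vertex $w$ of $G'$, surjectivity on $\mathcal V$ gives a standard $A$-module $Y_w$ and a word $\theta_w:Y_w\otimes X\to P_w$. For regular $w$, injectivity on $\mathcal V$ gives a word $U_w:Y_w\to\bigoplus_{r(e)=w}Y_{s(e)}$. Put
$$T_w=\Bigl(\bigoplus_{r(e)=w}\theta_{s(e)}^*\Bigr)u_w\theta_w.$$
The family $(Y_w\otimes X,T_w)$ is isomorphic to that of the identity correspondence $B$.

By surjectivity on $K_1$ and Proposition 5(a), there is a closed word $W_w$ on $Y_w$ with
$$X_*[W_w]=-[T_w^*(U_w\otimes1)]\quad\text{in }K_1(I(Y_w\otimes X)).$$
The closed word $T_w^*(U_wW_w\otimes1)$ then has class zero. Proposition 5(b) gives $U_wW_w\otimes1\simeq T_w$. Let $Y$ have the family $(Y_w,U_wW_w)$. ∎

*Proof of Theorem 1(1).* Take $X$ from Lemma 6 and $Y$ from Lemma 7. Since $Y\otimes X\simeq B$, the correspondence $Y$ induces the inverse isomorphisms. Applying Lemma 7 to $Y$ gives an elementary $Z$ with $Z\otimes Y\simeq A$. Hence
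$$X\simeq Z\otimes Y\otimes X\simeq Z,\qquad\text{and so}\qquad X\otimes Y\simeq A.$$
Thus there are rigid paths $U_{v,t}$ with $U_{v,0}=u_v$ such that $X\otimes Y$ has the family $(P_v,U_{v,1})$. Put $W_{v,t}=U_{v,t}^*u_v$. This is a rigid path of unitaries in $p_vAp_v$ starting at $p_v$. The required endomorphisms are
$$\sigma_t(p_v)=p_v,\qquad\sigma_t(S_e)=W_{r(e),t}S_e.\tag{4.3}$$
The relation $Y\otimes X\simeq B$ gives a path of the same form on $B$. ∎

## 5. Ideals and circles

We show that (2) and (3) hold for every path of the form (4.3). This also proves (4). Fix $\sigma=\sigma_t$.

Let $H$ be hereditary and saturated, and let $c$ be a simple cycle without entrance in $G\setminus H$. For a vertex $w$ on $c$, the corner $p_w(A/I_H)p_w$ is commutative by (F4). So $p_w$ has rank at most one in every irreducible representation of $A/I_H$. Rigidity gives $W_{w,t}\equiv p_w$ modulo $I_H$. Therefore
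$$\sigma(S_c)\equiv S_c\pmod{I_H}.\tag{5.1}$$

*Proof of (2).* Let $\pi$ be an irreducible representation of $A$. The set $H=\{v:\pi(p_v)=0\}$ is hereditary and saturated, and both $\pi$ and $\pi\sigma$ factor through $C^*(G\setminus H)$.

From each simple cycle $c=e_1\cdots e_k$ without entrance in $G\setminus H$, delete one edge $e_1$. The vertex $r(e_1)$ then receives no edges, and every cycle of the remaining graph has an entrance. The remaining generators form Cuntz–Krieger families for this graph under both $\pi$ and $\pi\sigma$. By the uniqueness theorem, there is an isomorphism $\beta$ between the C\*-algebras generated by these two families that matches their generators.

Consider a deleted edge $e_1$, and put $v=r(e_1)$. Since $\pi(p_v)$ has rank one, (5.1) gives $\pi(S_c)=\pi\sigma(S_c)=\lambda\pi(p_v)$ for a scalar $\lambda$. In both representations, $S_{e_1}$ thus has the same image as $\lambda(S_{e_2}\cdots S_{e_k})^*$, where the empty product means $p_v$. Hence $\beta\pi=\pi\sigma$ on all of $A$, and $\ker\pi\sigma=\ker\pi$.

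Every ideal is an intersection of primitive ideals, so $\sigma^{-1}(J)=J$ for every ideal $J$. Thus $\sigma(I)\subseteq J$ if and only if $I\subseteq J$, which is (2). ∎

**Lemma 8.** *Let $Q=I_L/I_H$ be a quotient of gauge-invariant ideals. Then $Q$ is a circle subquotient if and only if $\mathcal V(Q)\cong\mathbb N$ and $K_1(Q)\ne0$. In that case there is a simple cycle $c$ without entrance in $G\setminus H$, based at some $v\in L\setminus H$, such that $p_vQp_v=C^*(S_c)$ is a full corner of $Q$.*

*Proof.* The two conditions are Morita invariant and hold for $C(\mathbb T)$. Conversely, assume them. By (F1), $Q$ is Morita equivalent to the algebra of the graph on $L\setminus H$. Since $K_1(Q)\ne0$, this graph has a simple cycle $c$, based at $v$, say.

An entrance to $c$ in $G\setminus H$ would make $p_v$ infinite in $Q$, contradicting $\mathcal V(Q)\cong\mathbb N$. So $p_vQp_v=C^*(S_c)\cong C(\mathbb T)$. Every projection of $Q$ is subequivalent to a multiple of $p_v$, and $Q$ is generated as an ideal by projections. Hence $p_v$ is full. ∎

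*Proof of (3).* Let $Q$ be a circle subquotient, and let $p=p_v$ be as in Lemma 8. By (5.1), the endomorphism of $Q$ induced by $\sigma$ fixes $pQp$ pointwise. Therefore
$$ab\longmapsto\sigma(a)b\qquad(a\in Qp,\ b\in pQ)$$
preserves inner products. It extends to an isometric bimodule map from $Q=\overline{QpQ}$ to $Q_\sigma$. This map is onto because $\sigma(QpQ)Q\subseteq\overline{\sigma(Qp)\,pQ}$. ∎

*Proof of (5).* The correspondence $X$ sends an ideal $I$ to the ideal $I'$ generated by $\langle X,IX\rangle$. This construction respects suprema and composition of correspondences. By (2) and (4), $X$ and $Y$ induce mutually inverse lattice isomorphisms. These preserve gauge-invariant ideals, which by (F1) and (F2) are exactly the suprema of members of $\mathbb I_p$.

Put $Q=J/I$ and $Q'=J'/I'$. Then $X$ induces the proper correspondence $X_Q=\overline{JX}\otimes_{J'}Q'$ from $Q$ to $Q'$. Similarly, $Y$ induces $Y_{Q'}$. We have $X_Q\otimes Y_{Q'}\cong Q_{\sigma_1}$, and likewise in the other order. The homotopies descend to these subquotients, so $Q$ and $Q'$ have isomorphic $\mathcal V$ and $K_1$.

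By Lemma 8, $Q$ is a circle subquotient exactly when $Q'$ is. In that case, (3) and (4) show that $X_Q$ and $Y_{Q'}$ are inverse up to isomorphism. An invertible correspondence is a Morita equivalence [EKQR, Chapter 2]. ∎

The subquotients indexed by $\mathcal M_\tau(G)$ in [BM, Theorem 9.6] are those for which $I=I_H$ is prime among gauge-invariant ideals and $J$ is generated by $I$ and a cycle without entrance in $G\setminus H$. By Lemma 8 and (F4), these are exactly the circle subquotients with $I$ prime in that lattice. Lattice isomorphisms preserve primeness, so (3)–(5) include that theorem.

## 6. From $K_0^+$ to the projection monoid

It remains to construct $\varphi_0$ from $(\psi,\varphi_0^+)$. This section uses only (F1)–(F3).

An *order unit* of a commutative monoid is an element whose multiples dominate every element in the algebraic preorder. A projection whose $K_0$-class is an order unit need not itself be full, as $0\in\mathcal O_2$ shows. We therefore use the following statement in place of [BM, Lemma 4.13].

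**Lemma 9.** *For a graph algebra $A$, the map $P\mapsto(I(P),[P])$ is a bijection from $\mathcal V(A)$ onto the set of pairs $(I,\xi)$ with $I\in\mathbb I_p(A)$ and $\xi$ an order unit of $K_0^+(I)$.*

*Proof.* Every projection over $I(P)$ is subequivalent to a multiple of $P$, so $[P]$ is an order unit. Injectivity is part of (F2).

For surjectivity, write $I=I_H$ and $\xi=[a]$ with $a\in\mathbb N[H]$. Some multiple $n\xi$ dominates the class of a full projection. Hence there are $b\in\mathbb N[H]$ and $x\in\mathbb Z[H_{\rm reg}]$ with
$$\langle b\rangle=H,\qquad b-na=(M-1)x.$$
Let $y$ be the restriction of $x^+$ to $H\setminus\langle a\rangle$. Outside the hereditary set $\langle a\rangle$ we have
$$My=Mx^+\ge(Mx)^+=(x+b)^+\ge y.$$
Inside it, $y$ vanishes. So $z=(M-1)y$ lies in $\mathbb N[H]$ and has class zero. It suffices to show that $L=\langle a+z\rangle$ equals $H$.

Modulo $\mathbb Z[L]$ we have $b\equiv x^--Mx^-$. Telescoping gives
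$$b+Mb+\dots+M^kb\le x^-\quad\text{outside }L,\text{ for every }k.$$
So every vertex outside $L$ in the support of some $M^jb$ is regular. By saturation it has a child outside $L$, and that child lies in the support of $M^{j+1}b$. If $b$ were nonzero outside $L$, then every $M^jb$ would be too, contradicting the bound. Hence $\operatorname{supp}b\subseteq L$ and $L=H$. ∎

Under this bijection, addition becomes $(I,\xi)+(J,\eta)=(I+J,\xi+\eta)$, where $I+J$ is the join in $\mathbb I_p(A)$. Thus $\varphi_0(I,\xi)=(\psi I,\varphi_0^+\xi)$ defines a monoid isomorphism. Since $\varphi_0^+$ is compatible with inclusions, any correspondence that induces $\varphi_0$ also induces $\psi$ and $\varphi_0^+$. This completes the proof of Theorem 1.

## 7. The purely infinite case

For Theorem 2 we use three published inputs, as [BM] does.

**(P1)** In a purely infinite algebra $D$, every nonzero projection in $M_\infty(D)$ is properly infinite [KR]. For $I\in\mathbb I_p(D)$, the equivalence classes of projections generating $I$ map bijectively onto $K_0(I)$ [R2, 4.1.4].

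**(P2)** In a separable purely infinite algebra, all ideals are generated by projections if and only if the primitive ideal space has a basis of quasi-compact open sets. In that case the algebra is strongly purely infinite [PR, Section 2]. In a purely infinite graph algebra, all ideals are gauge-invariant [HS].

**(P3)** Suppose that a proper correspondence between separable nuclear algebras induces an isomorphism of ideal lattices and a KK-equivalence on each ideal. Then it is invertible in ideal-related E-theory [DM, Theorem 3.10], and hence in ideal-related KK-theory [G1, Theorem 6.2]. If both algebras are strongly purely infinite, they are then stably isomorphic by Kirchberg's theorem [K, G2].

*Proof of Theorem 2.* By (P1), the isomorphism of $K_0$-diagrams defines $\varphi_0:\mathcal V(A)\to\mathcal V(B)$ by the formula at the end of Section 6. Also by (P1), if $P$ is a proper $B$-module, then $P^n$ is isomorphic to a summand of $P$ for every $n$. So every class in $K_1(I(P))$ is represented by a unitary on $P$.

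Lift $\varphi_0$ as in Section 4, and represent the classes $\alpha_v$ in (4.2) by unitaries $W_v$ on $X_v$. Formula (4.1) gives a proper correspondence $X$ that induces the given isomorphisms.

By (P2), each ideal of $A$ or $B$ is the closure of a directed union of members of $\mathbb I_p$. A member of $\mathbb I_p$ contained in such a closure is contained in one of the terms. The map on ideals induced by $X$ preserves suprema and extends $\psi$, so it is a lattice isomorphism.

By continuity, $X$ induces an isomorphism on the K-theory of every ideal. The ideals of $A$ are Morita equivalent to graph algebras, so they lie in the bootstrap class, as do those of $B$. By the universal coefficient theorem, $X$ is a KK-equivalence on each ideal. Now apply (P3).

Conversely, a stable isomorphism gives an invertible proper correspondence. The isomorphisms it induces have obstruction class zero by definition. ∎
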